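\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\lde}{\operatorname{lde}}

\title{Near-Optimal Policies for Two-Qubit Circuit Design:\\ Using Rotation Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fault-tolerant quantum computers pay far more for a $T$ gate than for a Clifford gate. Circuit design over $\{H,T,\text{CNOT}\}$ can be posed as a Markov Decision Process (MDP), but learned policies carry no guarantee. For two qubits, the best efficient algorithm is only known to be within ten times the optimal $T$-count $t^*$. In this paper, we give an explicit policy that solves every exactly implementable two-qubit target with at most $3t^*+2\log_2 t^*+4$ $T$ gates, in $O(t^*)$ arithmetic operations. The same circuit is within a factor $3+o(1)$ of the optimal $T$-depth. For two-qubit states, a second policy uses at most $\frac53t^*+O(1)$ $T$ gates.
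\end{abstract}

\section{Introduction}

Long quantum computations need error correction, which makes the $T$ gate the dominant cost. A central task is therefore to turn a target matrix into a circuit with few $T$ gates. For one qubit this task is solved \citep{kmm,gosset}. For two qubits, no efficient optimal method is known.

\citet{wang} modeled circuit design as an MDP on matrices and trained Q-learning and DQN agents on ten fixed targets. Their success ratio is at most $5\%$ for the two-qubit iSWAP gate. Number-theoretic methods come with guarantees. \citet{giles} synthesized Clifford+$T$ matrices by pairing entries according to their residues. \citet{grt} used an $SO(6)$ representation to solve the two-qubit problem optimally for a different gate set, Clifford+$CS$. \citet{li} applied it to Clifford+$T$ and obtained a fast algorithm within ten times the optimal $T$-count. \citet{ks} guided graph search by invariant factors. Recently, \citet{glaudell} tabulated optimal two-qubit circuits by exhaustive search, and \citet{fleck} still cite the factor ten as the guarantee for fast synthesis.

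In this paper, we construct policies for the reverse MDP and bound their cost on all two-qubit targets. We make three contributions:
\begin{itemize}[leftmargin=*]
\item We give a policy that needs no training and reaches every exactly implementable target.
\item We lower the approximation factor from $10$ to $3+o(1)$ for $T$-count and $T$-depth simultaneously. With lookahead, we obtain the factor $3$ for $T$-count in polynomial time.
\item We obtain the factor $5/3+o(1)$ for state preparation, where we know of no earlier explicit factor.
\end{itemize}
The representation, the use of residues and the lower bounds come from the works above. The upper bounds are new. They rest on reducing two vectors together, and on a sequence of actions that escapes the one configuration where this is blocked.

\section{Problem Formulation}

We first state the task, and then give one MDP for unitaries and one for states.

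\subsection{Task: Two-Qubit Circuit Design}

Let $U$ be a two-qubit unitary that has an exact ancilla-free circuit over $\{H,T,\text{CNOT}\}$. The goal is to find such a circuit, up to global phase. Clifford gates, including $S=T^2$, are free. The $T$-count $t^*$ is the least number of remaining $T$ gates. The $T$-depth $d^*$ is the least number of layers $T\otimes I$, $I\otimes T$ or $T\otimes T$ between Clifford gates. For a state $|\psi\rangle=U|00\rangle$, $t^*$ is the least $T$-count of a circuit that prepares it.

We use the following known facts \citep{grt,li,glaudell}. The double cover $SU(4)\to SO(6)$ identifies $U$, up to phase, with a rotation matrix $X$, up to sign. Clifford unitaries correspond exactly to signed permutation matrices of determinant one. The $15$ nontrivial Pauli operators can be labeled, up to sign, as $P_{ij}=-P_{ji}$ with $1\le i\ne j\le6$, so that $\exp(-\mathrm{i}\theta P_{ij}/2)$ rotates the coordinate plane $(i,j)$ by $\theta$. Two distinct $P_{ij}$ commute exactly when their index pairs are disjoint.

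Write $\rho=\sqrt2$ and $R=\mathbb Z[\rho]$. The Clifford conjugates of $T$ correspond to the rotations
\begin{equation}
G_{ij}:\ (x_i,x_j)\mapsto\Big(\frac{x_i-x_j}{\rho},\ \frac{x_i+x_j}{\rho}\Big),
\end{equation}
which fix the other coordinates. A $T$ layer corresponds to one rotation, or to two on disjoint pairs. The least denominator exponent $\lde(Y)$ of a vector or matrix is the least $k\ge0$ such that $\rho^kY$ has entries in $R$.

\subsection{Modeling as an MDP}

\subsubsection{Rotation Representation}

As in the reverse matrix representation of \citet{wang}, the agent starts from the target and undoes it.
\begin{itemize}[leftmargin=*]
\item Actions: the $30$ rotations $G_{ij}$. Taking $G_{ij}$ at $X$ leads to $G_{ij}X$.
\item State space: the matrices in $SO(6)$ with entries in $R[1/\rho]$. The terminal states are those with entries in $R$, which are signed permutations.
\item Reward function: $-1$ per action, without discount. The optimal value is $-t^*$.
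\end{itemize}
A trajectory with $t$ actions, inverted, gives a circuit with $T$-count $t$ and $O(t+1)$ gates in total.

We measure a state by its \emph{exponents} $(a,b)$. Here $a=\lde(X)$, and $a+b$ is the lde of the matrix of $2\times2$ minors of $X$. They satisfy $a\ge b\ge0$, as shown in the appendix on exponents.

\medskip\noindent\textbf{Example}: The controlled-phase gate $\operatorname{diag}(1,1,1,\mathrm i)$ is a product of three rotations on disjoint pairs. Its exponents are $(1,1)$.

\medskip\noindent\textbf{Advantage}: The state itself reveals progress. In a forward MDP with only an exact terminal reward, the trajectory before the first success does not depend on the target. There are at least $2^t$ targets of $T$-count $t$ \citep{ma}, so a learner needs $\Omega(2^t)$ steps on average.

\medskip\noindent\textbf{Disadvantage}: The representation is special to two qubits.

\subsubsection{Pauli Representation}

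For a state $|\psi\rangle$, put $J_{ij}=\langle\psi|P_{ij}|\psi\rangle$ and $J_{ii}=0$. Then $|\psi\rangle\langle\psi|=\frac14(I+\sum_{i<j}J_{ij}P_{ij})$, and a unitary with rotation matrix $X$ sends $J$ to $XJX^{\mathsf T}$. For $|00\rangle$, the matrix $J$ is a signed permutation. Hence $J$ is always skew-symmetric and orthogonal.
\begin{itemize}[leftmargin=*]
\item Actions: the same rotations. Taking $G$ at $J$ leads to $GJG^{\mathsf T}$.
\item State space: the matrices $J$ of exactly preparable states. The terminal states are those with $\lde(J)=0$, which are the stabilizer states.
\item Reward function: $-1$ per action.
\end{itemize}

\section{Macro-Action Algorithms}

Both policies read two vectors from the state and choose a short sequence of actions, called a \emph{move}. The lemmas of this section are proved in the appendices.

\subsection{Residues and Null Pairs}

An element of $R$ is \emph{even} if $\rho$ divides it, and \emph{odd} otherwise. The symbol $\equiv$ always means congruence modulo $2$. Even elements are congruent to $0$ or $\rho$, and odd elements to $1$ or $1+\rho$. For $x\in R^6$, let $\bar x$ be the set of positions of its odd entries, written as a string such as $1234$. We call $x$ \emph{null} if $4$ divides $x\cdot x$.

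\begin{lemma}\label{lem:null}
Let $x$ be null with $\bar x\neq\emptyset$. Then $|\bar x|\in\{2,4\}$, and the odd entries split into congruent pairs. The number of entries congruent to $\rho$ is odd if $|\bar x|=2$ and even if $|\bar x|=4$.
\end{lemma}

So if $|\bar x|=4$, the two even entries are congruent. We call $x$ \emph{light} if they are congruent to $0$, and \emph{heavy} if they are congruent to $\rho$.

A pair $(h,w)$ of vectors in $R^6$ is \emph{independent} if $\bar h$ and $\bar w$ are nonempty and distinct. It is a \emph{null pair} if, in addition, $4$ divides $h\cdot h$, $h\cdot w$ and $w\cdot w$. The sets $\bar h$, $\bar w$ and $\overline{h+w}$ then have size $2$ or $4$ and have even intersections. The action set is closed under renumbering the coordinates, and after renumbering there are two cases.
\begin{itemize}[leftmargin=*]
\item \textbf{Type I}: the three sets are $12$, $34$ and $1234$, in some order. The pair is \emph{sliding} if $\bar h=1234$ and $h$ is heavy. In that case we number so that $\bar w=12$.
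\item \textbf{Type II}: $\bar h=1234$ and $\bar w=3456$. The pair is \emph{aligned} if $h_1\equiv h_2$, and a \emph{trap} otherwise.
\end{itemize}

\subsection{Moves}

Each move applies a product $G$ of rotations on disjoint pairs and outputs a new pair of vectors.
\begin{itemize}[leftmargin=*]
\item \textbf{Step} (type I). If $|\bar w|=4$, replace $w$ by $w+h$. Number so that $\bar w=12$. Apply $G=G_{12}$ and output $(Gh,\,Gw/\rho)$.
\item \textbf{Triple} (aligned). Apply $G=G_{12}G_{34}G_{56}$ and output $(Gh/\rho,\,Gw/\rho)$.
\item \textbf{Twist} (trap). Let $v$ be the light one of $h$ and $h+\rho w$. Number $3,4$ so that $v_1\equiv v_3$. Apply $G=G_{13}G_{24}$. Output $(Gh,\,Gv/\rho)$ if $h$ is heavy, and $(\rho Gw,\,Gv/\rho)$ if $h$ is light.
\item \textbf{Close} (sliding, $h_1\equiv h_2$). Apply $G=G_{12}G_{34}$ and output $(Gh/\rho,\,Gw/\rho)$.
\item \textbf{Slide} (sliding, $h_1\not\equiv h_2$). Replace $w$ by $w+h$ if needed, so that $w_5\equiv w_6\equiv0$. Then Step.
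\end{itemize}

\begin{lemma}\label{lem:moves}
Each move is well defined and outputs an independent pair in $R^6$. The output of Twist or Slide is sliding whenever it is null. Close never applies directly after Twist.
\end{lemma}

The idea is as follows. In a trap, Twist spends two actions to reach a sliding pair. Slides then make progress without ever entering another trap, and the final Close repays the two actions.

\subsection{Policy for Unitaries}

Let $M=XR^6$ be the $R$-module spanned by the columns of $X$. A \emph{leading pair} is an independent pair $(h,w)$ with $\rho^{-a}h\in M$ and $\rho^{-b}w\in M$. Inner products in $M$ lie in $R$, because $X$ is orthogonal. So $h$ is null if $a\ge2$, and $(h,w)$ is a null pair if $b\ge2$. We need two more moves, which output no pair.
\begin{itemize}[leftmargin=*]
\item \textbf{Peel} ($a\ge b+2$). Split the odd entries of $h$ into congruent pairs and rotate each pair.
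\item \textbf{Lift} ($a=b\ge2$, type II). Apply $G_{13}$.
\end{itemize}

\begin{lemma}\label{lem:exp}
Peel changes the exponents to $(a-1,b')$ with $b'\le b+1$, and Lift changes them to $(a+1,a)$. For a leading pair with $b\ge2$, the following moves output a leading pair of the new state:
\begin{itemize}[leftmargin=*]
\item Step and Slide, with new exponents $(a,b-1)$;
\item Triple and Close, with new exponents $(a-1,b-1)$;
\item Twist with $h$ heavy and $a>b$, with new exponents $(a,b)$;
\item Twist with $h$ light and $a=b+2$, with new exponents $(a-1,b+1)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:small}
If $a\le2$, an explicit sequence of at most $3a$ actions in at most $2a$ layers reaches a terminal state.
\end{lemma}

\noindent\textbf{Algorithm 1.} While $a\ge3$, compute a leading pair and play one \emph{round}, given by the first rule that applies.
\begin{enumerate}[leftmargin=*]
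\item If $a-b\ge3$ or $b\le1$: Peel.
\item If the pair has type I: Step.
\item If $a=b$: Lift.
\item If the pair is aligned: Triple.
\item If $a-b=2$ and $h$ is light: Twist, then Step.
\item Otherwise, \emph{escape}. If $h$ is light, then $a-b=1$; replace $h$ by $h+\rho w$, which is heavy and keeps the pair leading. Twist. Slide while $b\ge2$ and Close does not apply. If $b\ge2$ still holds, Close. If not, the escape is \emph{unfinished}.
\end{enumerate}
Once $a\le2$, finish by Lemma~\ref{lem:small}.

\subsection{Policy for States}

\noindent\textbf{Algorithm 2.} While $k=\lde(J)\ge10$, pick an odd entry $(i,j)$ of $\rho^kJ$. Let $h$ and $w$ be columns $i$ and $j$ of $\rho^kJ$, and play one round.
\begin{enumerate}[leftmargin=*]
\item If the pair has type I: Step.
\item If the pair is aligned: Triple.
\item Otherwise, make $h$ heavy by adding $\rho w$ if needed, and Twist. Slide until Close applies or three Slides have been made. If fewer than three were made, Close.
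\end{enumerate}
Only finitely many states have $k\le9$. Finish with a stored optimal circuit.

\section{Theoretical Results}

Table~\ref{tab:compare} compares our guarantees with the previous ones. The lower bounds use the denominator argument of \citet{gosset} and \citet{li}.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Quantity & \citet{li} & This paper\\
\midrule
$T$-count, in terms of $a$ & $10a$ & $4a+O(\log a)$\\
$T$-count, in terms of $t^*$ & $10t^*$ & $3t^*+O(\log t^*)$\\
$T$-depth & $10d^*$ (implied) & $3d^*+O(\log d^*)$\\
$T$-count of states & -- & $\frac53t^*+O(1)$\\
\bottomrule
\end{tabular}
\caption{Worst-case guarantees with linearly many arithmetic operations.}
\label{tab:compare}
\end{table}

\begin{theorem}\label{thm:main}
For every target with $a\ge1$, Algorithm 1 returns a circuit with $T$-count $t$ and $T$-depth $d$ such that
\begin{align}
a+b\le t^*&\le t\le 3a+b+2\log_2a+8,\label{eq:count}\\
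a\le d^*&\le d\le 2a+b+\log_2a+5.\label{eq:depth}
\end{align}
Moreover, $t\le3t^*+2\log_2t^*+4$ and $d\le3d^*+\log_2d^*+5$. The algorithm uses $O(t^*)$ arithmetic operations on integers of $O(t^*)$ bits.
\end{theorem}

\begin{proof}
\emph{Lower bounds.} Every $2\times2$ minor of $G_{ij}$ lies in $\rho^{-1}R$. By the Cauchy--Binet formula, an action changes $a+b$ by at most one. A layer has entries in $\rho^{-1}R$, so it changes $a$ by at most one. Both quantities vanish at terminal states.

\emph{Accounting.} Put $\Phi=3a+b$ and $\Psi=2a+b$. Lemmas~\ref{lem:moves} and~\ref{lem:exp} give Table~\ref{tab:rounds}. After each round, either $a>b$ or the loop has ended. For Peel this holds because $a-b\ge3$ unless $(a,b)=(3,1)$. Hence Lift can only be the first round. Every other round lowers $\Phi$, so the loop ends.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\toprule
Round & New exponents & Actions & Drop in $\Phi$ & Layers & Drop in $\Psi$\\
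\midrule
Peel & $(a-1,\ \le b+1)$ & $\le2$ & $\ge2$ & $1$ & $\ge1$\\
Step & $(a,\ b-1)$ & $1$ & $1$ & $1$ & $1$\\
Triple & $(a-1,\ b-1)$ & $3$ & $4$ & $2$ & $3$\\
Twist, Step & $(a-1,\ b)$ & $3$ & $3$ & $2$ & $2$\\
Finished escape & $(a-1,\ b-s-1)$ & $s+4$ & $s+4$ & $s+2$ & $s+3$\\
\midrule
Unfinished escape & $(a,\ 1)$ & $s+2$ & $s$ & $s+1$ & $s$\\
Lift & $(a+1,\ a)$ & $1$ & $-3$ & $1$ & $-2$\\
\bottomrule
\end{tabular}
\caption{Rounds of Algorithm 1. Here $s\ge1$ is the number of Slides.}
\label{tab:rounds}
\end{table}

In the first five rows, the drop in $\Phi$ covers the actions and the drop in $\Psi$ covers the layers. By Lemma~\ref{lem:small}, the remaining values of $\Phi$ and $\Psi$ cover the final stage. Let $m$ be the number of unfinished escapes. Let $\ell=1$ if Lift occurs, and $\ell=0$ otherwise. In terms of the initial exponents,
\begin{equation}\label{eq:sum}
t\le3a+b+2m+4\ell,\qquad d\le2a+b+m+3\ell.
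\end{equation}

\emph{Unfinished escapes.} Suppose they end at exponents $(a_1,1),\dots,(a_m,1)$, where $3\le a_i\le a+1$. After $(a_i,1)$, the algorithm plays Peel at least once. For $i<m$, it continues to Peel until it reaches some $(a',b')$ with $a'-b'\le2$. Each Peel lowers the first exponent by one and raises the second by at most one. Thus $a'\le b'+2\le3+a_i-a'$. The first exponent never rises afterwards, so
\[
a_{i+1}<a_i\qquad\text{and}\qquad a_{i+1}-3\le\tfrac12(a_i-3).
\]
If $m\ge2$, then $a_{m-1}\ge4$, and so $2^{m-2}\le a_1-3\le a$. In all cases $m\le\log_2a+2$. With (\ref{eq:sum}), this proves (\ref{eq:count}) and (\ref{eq:depth}).

If $\ell=1$, then $b=a\ge3$. Hence $3a+b+4\ell\le3(a+b)\le3t^*$ in all cases, which gives the bound on $t$ in terms of $t^*$. The bound on $d$ follows from $b\le a\le d^*$.

\emph{Running time.} Let $h$ be a column of $\rho^aX$ with an odd entry $h_i$. For each other column $x$, form $h_ix-x_ih$. Choose one of these vectors that is divisible by the fewest factors of $\rho$, say $e$, and let $w$ be its quotient by $\rho^e$. This is one step of Gaussian elimination with an odd pivot, so $b=a-e$ and $(h,w)$ is a leading pair. Each action therefore costs $O(1)$ operations. The columns of $\rho^aX$ have squared norm $2^a$, so their entries have $O(a)$ bits.
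\end{proof}

The bound $3t^*+2\log_2t^*+4$ is below $10t^*$ for every $t^*\ge1$. In the terms of \citet{ng}, $-\Phi$ is a shaping potential under which all but $O(\log a)$ rounds have nonnegative return.

\begin{corollary}
A circuit with $T$-count at most $3t^*$ can be found in time polynomial in $t^*$.
\end{corollary}

\begin{proof}
Assume $t^*\ge1$. Let $t$ be the $T$-count returned by Algorithm 1, and put $r=\lceil\log_2t\rceil+2$. Try all $O(t^5)$ sequences of at most $r$ actions, continue each with Algorithm 1, and keep the best result. If $t^*\le r$, it is optimal. Otherwise, the first $r$ actions of an optimal trajectory give a total of at most $r+3(t^*-r)+2\log_2t^*+4\le3t^*$.
\end{proof}

\begin{theorem}\label{thm:state}
There is an absolute constant $C$ such that, for every exactly preparable state with $k=\lde(J)$, Algorithm 2 plays at most $k$ rounds and returns a circuit with $T$-count $t$ satisfying
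\[
k\le t^*\le t\le\tfrac53k+C.
\]
\end{theorem}

The proof is in the last appendix.

\medskip\noindent\textbf{Example}: Let $V$ be a one-qubit unitary of $T$-count $n$. Its Bloch rotation has lde $n$ \citep{gosset}, and the matrix $X$ of $V\otimes V$ has two such diagonal blocks. Thus $a=b=n$ and $t^*=2n$. The lower bound in (\ref{eq:count}) is attained, and the coefficient $4$ in Table~\ref{tab:compare} cannot be reduced below $2$.

\section{Conclusion and Future Work}

In this paper, we gave explicit policies for two MDP modelings of two-qubit circuit design. They succeed on every exactly implementable target. The approximation factor is $3+o(1)$ for unitaries, down from $10$, and $5/3+o(1)$ for states. All guarantees are proved, and we report no experiments.

We do not know whether these factors are best possible, or whether the exact optimum can be computed in polynomial time. We have not computed the constant $C$ or the table behind it. Natural next steps are to use our policies as starting points for learned agents, and to treat three-qubit targets such as the Toffoli gate.

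\section{Appendix: Residue Calculation}

\subsection{Proof of Lemma~\ref{lem:null}}

Elements congruent to $0$, $1$, $1+\rho$ and $\rho$ have squares equal to $0$, $1$, $3+2\rho$ and $2$ modulo $4$. Let $n_1,n_2,n_3$ count the entries of $x$ congruent to $1$, $1+\rho$ and $\rho$. Then $4$ divides $n_1+3n_2+2n_3+2n_2\rho$. The coefficient of $\rho$ shows that $n_2$ is even. Hence $4$ divides $n_1+n_2+2n_3=|\bar x|+2n_3$, and $n_1$ is even too. If $|\bar x|=6$, then $n_3=0$, which is impossible. The remaining claims follow. \qed

\subsection{Proof of Lemma~\ref{lem:moves}}

For $x\in R^6$ and $G=G_{ij}$, we use three rules.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item If $x_i-x_j$ is even, entries $i,j$ of $Gx$ lie in $R$. They differ by $\rho x_j$, so they have equal parity.
\item If $x_i\equiv x_j$, entries $i,j$ of $Gx/\rho$ lie in $R$ and sum to $x_i$. So exactly one is odd if $x_i$ is odd, and they have equal parity if $x_i$ is even.
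\item If $x_i-x_j\equiv\rho$, entries $i,j$ of $Gx$ are both odd.
\end{enumerate}

\noindent\textbf{Step.} By Lemma~\ref{lem:null}, $w_1\equiv w_2$. So $Gw/\rho\in R^6$, with exactly one odd entry in positions $1,2$. The set $\bar h$ is $34$ or $1234$. So $Gh\in R^6$ is odd in positions $3,4$ and has equal parity in positions $1,2$. The output is independent.

\medskip\noindent\textbf{Type II pairs.} Lemma~\ref{lem:null}, applied to $h$ and $w$, gives $h_5\equiv h_6$, $w_1\equiv w_2$, $h_1-h_2\equiv h_3-h_4$ and $w_3-w_4\equiv w_5-w_6$. The even entries of $h+w$ are in positions $3,4$, and they are congruent. Therefore
\begin{equation}\label{eq:diff}
h_1-h_2\equiv h_3-h_4\equiv w_3-w_4\equiv w_5-w_6.
\end{equation}
The common value is $0$ for an aligned pair and $\rho$ for a trap.

\medskip\noindent\textbf{Triple.} Rule (R2) applies to both vectors on all three pairs. In positions $1,2$, the vector $Gh/\rho$ has exactly one odd entry, while $Gw/\rho$ has equal parity. In positions $5,6$, the vector $Gw/\rho$ has an odd entry. The output is independent.

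\medskip\noindent\textbf{Twist.} Since $w_5$ and $w_6$ are odd, exactly one of $h$ and $h+\rho w$ is light. By (\ref{eq:diff}), $v_1\not\equiv v_2$ and $v_3\not\equiv v_4$. So we can number $3,4$ such that $v_1\equiv v_3$ and $v_2\equiv v_4$. Put $v'=Gv/\rho$. By (R2) and lightness, $v'\in R^6$ and $\bar v'=\{i,j\}$ with $i\in\{1,3\}$ and $j\in\{2,4\}$. Next,
\[
w'=\rho Gw=(w_1-w_3,\ w_2-w_4,\ w_1+w_3,\ w_2+w_4,\ \rho w_5,\ \rho w_6).
\]
Thus $\bar w'=1234$, $w'_5\equiv w'_6\equiv\rho$, and $w'_i-w'_j\equiv w_3-w_4\equiv\rho$. This settles the case where $h$ is light.

If $h$ is heavy, then $v=h+\rho w$ and $Gh=\rho v'-w'$. This vector has the same three properties as $w'$, because $v'_5$, $v'_6$ and $v'_i-v'_j$ are even. In both cases the output is independent, and it is sliding if it is null. Entries $i,j$ of its first vector are not congruent, so Close does not apply.

\medskip\noindent\textbf{Sliding pairs.} Here $\bar h=1234$, $\bar w=12$, $w_1\equiv w_2$ and $h_1-h_2\equiv h_3-h_4$. A product of two even elements is congruent to $0$. Multiplying an even element by an odd one does not change its class. So $h\cdot w\equiv0$ gives
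\begin{equation}\label{eq:slide}
h_1-h_2\equiv w_3-w_4.
\end{equation}

\noindent\textbf{Close.} Both sides of (\ref{eq:slide}) are congruent to $0$. So (R2) applies to both vectors on the pairs $12$ and $34$, and both outputs lie in $R^6$. In positions $3,4$, the vector $Gh/\rho$ has exactly one odd entry, while $Gw/\rho$ has equal parity. In positions $1,2$, the vector $Gw/\rho$ has an odd entry. The output is independent.

\medskip\noindent\textbf{Slide.} Both sides of (\ref{eq:slide}) are congruent to $\rho$. So exactly one of $w_3,w_4$ is congruent to $\rho$, and Lemma~\ref{lem:null} gives $w_5\equiv w_6$. Since $h$ is heavy, either $w$ or $w+h$ has both last entries congruent to $0$. Passing to $w+h$ gives another sliding pair, with the roles of $12$ and $34$ exchanged. We may therefore assume $w_5\equiv w_6\equiv0$.

Apply $G=G_{12}$. By (R3), $Gh$ is odd in positions $1234$, and its last two entries are unchanged. The vector $Gw/\rho$ has exactly one odd entry in positions $1,2$, exactly one in positions $3,4$, and none in positions $5,6$. So the output is independent, and it is sliding if it is null. \qed

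\section{Appendix: Exponent Calculation}

\subsection{Structure of the Column Module}

The ring $R$ is a principal ideal domain and $\det X=1$. By the Smith normal form, there are a basis $x_1,\dots,x_6$ of $R^6$ and integers $\lambda_1\ge\dots\ge\lambda_6$ such that
\[
M=\bigoplus_{i=1}^6R\rho^{-\lambda_i}x_i.
\]
Since $X^{-1}=X^{\mathsf T}$, the list of the $\lambda_i$ is symmetric under negation. Hence $a=\lambda_1\ge b=\lambda_2\ge0$, and $(x_1,x_2)$ is a leading pair.

We also have $\lambda_3\le1$. Otherwise all combinations of $x_1,x_2,x_3$ are null, and their residues modulo $\rho$ form a self-dual binary code of length six. Such a code contains the all-ones word, which contradicts Lemma~\ref{lem:null}.

Put $c=\min(b,1)$ and $N=M\cap\rho^{-c}R^6$, and write $x\wedge y=xy^{\mathsf T}-yx^{\mathsf T}$. We need three facts.
\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item \emph{Every leading pair satisfies $M=R\rho^{-a}h+R\rho^{-b}w+N$.}

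Since $\lambda_3\le c$, the quotient $M/N$ has $2^{a+b-2c}$ elements. By independence, $\alpha\rho^{-a}h+\beta\rho^{-b}w$ lies in $N$ only if $\rho^{a-c}$ divides $\alpha$ and $\rho^{b-c}$ divides $\beta$. So these combinations fill the quotient.

\item \emph{For $y,y'\in\rho N$, the set $\bar y$ has even size and meets $\bar y'$, $\bar h$ and $\bar w$ evenly.}

Inner products in $M$ lie in $R$, so $y\cdot y$, $y\cdot y'$, $y\cdot h$ and $y\cdot w$ are even.

\item \emph{Suppose the column module of a state is $R\rho^{-p}x+R\rho^{-q}y+N'$, where $(x,y)$ is independent, $p\ge q\ge0$ and $N'\subseteq\rho^{-q}R^6$. Then its exponents are $(p,q)$, and $(x,y)$ is a leading pair.}

The first exponent is the largest lde of a vector $u$ in the module. The sum of the exponents is the largest lde of a product $u\wedge u'$. These equal $p$ and $p+q$, because $x$ and $x\wedge y$ have odd entries.
\end{enumerate}

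\subsection{Proof of Lemma~\ref{lem:exp}}

The new column module is $GM$. In every move, $\rho G$ has entries in $R$.

\medskip\noindent\textbf{Peel.} By (R2), $h'=Gh/\rho$ lies in $R^6$ and has an odd entry. By (M1),
\[
\rho^{-(a-1)}h'\in GM\subseteq R\rho^{-(a-1)}h'+\rho^{-(b+1)}R^6.
\]
As $a-1\ge b+1$, the new first exponent is $a-1$, and the new sum of exponents is at most $a+b$.

\medskip\noindent\textbf{Step, Slide, Triple and Close.} Replacing $w$ by $w+h$ keeps the pair leading. Let $y\in\rho N$. By (M2), $\bar y$ meets $12$ and $34$ evenly for type I. For type II it meets $1234$, $3456$ and $123456$ evenly, and hence also $12$, $34$ and $56$. So (R1) gives $GN\subseteq\rho^{-1}R^6$. Since $b-1\ge1$, the claims follow from (M1), Lemma~\ref{lem:moves} and (M3).

\medskip\noindent\textbf{Twist.} Here $GN\subseteq\rho^{-2}R^6\subseteq\rho^{-b}R^6$. If $h$ is heavy and $a>b$, then $\rho^{-b-1}v=\rho^{-b}w+\rho^{-b-1}h$ can replace $\rho^{-b}w$ in (M1). This gives
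\[
GM=R\rho^{-a}Gh+R\rho^{-b}(Gv/\rho)+GN.
\]
If $h$ is light and $a=b+2$, then $v=h$ and
\[
GM=R\rho^{-(a-1)}(\rho Gw)+R\rho^{-(b+1)}(Gv/\rho)+GN.
\]
In both cases (M3) applies.

\medskip\noindent\textbf{Lift.} The vector $\rho Gw$ is odd exactly in positions $1,3$. The vector $Gh$ lies in $R^6$ and is odd in positions $2,4$. We have $GM=R\rho^{-(a+1)}(\rho Gw)+R\rho^{-a}Gh+GN$ with $GN\subseteq\rho^{-2}R^6$, so (M3) applies. \qed

\section{Appendix: Small Exponents}

We prove Lemma~\ref{lem:small} by lowering $a$ with at most three actions in at most two layers. For a vector with entries $p_i+q_i\rho$, the rational part of the squared norm is $\sum_i(p_i^2+2q_i^2)$.

\medskip\noindent\textbf{Case $a=1$.} The columns of $\rho X$ have squared norm $2$, so each has the form $\pm\rho e_i$ or $\pm e_i\pm e_j$. By orthogonality, any two supports are equal or disjoint. Rotating each two-element support reaches a terminal state. There are at most three such supports.

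\medskip\noindent\textbf{Case $a=2$, $b\le1$.} Let $h$ be a column of $2X$ with an odd entry. It forms a leading pair with $x_1$ or $x_2$, so (M1) gives $M=R\rho^{-2}h+N$. If $|\bar h|=2$, rotate that pair.

If $\bar h=1234$, the norm forces $h=(\pm1,\pm1,\pm1,\pm1,0,0)$, so all its odd entries are congruent. By (M2), each $\bar y$ with $y\in\rho N$ contains both or neither of $5,6$. Hence the sets $\bar y\cap1234$ have even size and meet each other evenly. So there is a single partition of $1234$ into two pairs that all of them meet evenly. Rotate these two pairs.

In both cases, (R1) and (R2) give $GM\subseteq\rho^{-1}R^6$ after one layer.

\medskip\noindent\textbf{Case $a=b=2$.} Modulo $\rho$, the matrix $2X$ has rank two, so two of its columns form a leading pair. If the pair has type I, Step leads to the previous case. If it has type II, the norm forces all entries of both columns to be $0$ or $\pm1$. The pair is then aligned, and Triple gives $a=1$. \qed

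\section{Appendix: State Preparation}

We prove Theorem~\ref{thm:state}. For skew-symmetric $E$, the entries of $GEG^{\mathsf T}$ are combinations of entries of $E$ whose coefficients are $2\times2$ minors of $G$. So one action raises $\lde(E)$ by at most one. This gives $k\le t^*$.

\medskip\noindent\textbf{The pair.} Let $k\ge10$ and $A=\rho^kJ$. Number the coordinates so that the chosen odd entry is $A_{12}$, and let $h,w$ be the first two columns of $A$. Then $h_2$ and $w_1$ are odd and $h_1=w_2=0$, so the pair is independent. Since $h\cdot h=w\cdot w=2^k$ and $h\cdot w=0$, it is null. We have
\[
(A_{12}A-h\wedge w)_{ij}=A_{12}A_{ij}-A_{1i}A_{2j}+A_{1j}A_{2i}.
\]
This vanishes unless $1,2,i,j$ are distinct. In that case it is $2^k$ times a $4\times4$ principal Pfaffian of $J$. The Pfaffian of $J$ is $\pm1$ and $J^{-1}=-J$. By the Pfaffian formula for the inverse, each such $4\times4$ Pfaffian equals an entry of $J$ up to sign. Therefore
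\begin{equation}\label{eq:wedge}
A_{12}J=\rho^{-k}\,h\wedge w+E,
\end{equation}
where $E$ is skew-symmetric with entries in $R$.

\medskip\noindent\textbf{One round.} Every vector that arises in a round lies in the image of $\rho^{-4}(Rh+Rw)$ under the actions made so far. Its inner products with such vectors are divisible by $2^{k-4}$. So all pairs in the round are null, and Lemma~\ref{lem:moves} applies throughout.

Adding a multiple of one vector to the other does not change $h\wedge w$. Hence the output $(h',w')$ of a move satisfies $Gh\wedge Gw=\rho^g\,h'\wedge w'$. Here $g=0$ for Twist with $h$ heavy, $g=1$ for Step and Slide, and $g=2$ for Triple and Close. Close cannot directly follow Twist, so the possible rounds are as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
Round & Actions $n$ & Total gain $g$\\
\midrule
Step & $1$ & $1$\\
Triple & $3$ & $2$\\
Twist, Slide, Close & $5$ & $3$\\
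Twist, two Slides, Close & $6$ & $4$\\
Twist, three Slides & $5$ & $3$\\
\bottomrule
\end{tabular}
\end{center}
The odd factor $A_{12}$ does not affect the lde. By (\ref{eq:wedge}), the new state has lde at most $\max(k-g,\,n)$, which equals $k-g$ because $k\ge10$. In every row, $n\le\frac53g$ and $g\ge1$. So the loop plays at most $k$ rounds and uses at most $\frac53k$ actions.

\medskip\noindent\textbf{Final stage.} If $\lde(J)\le9$, the columns of $\rho^9J$ lie in $R^6$ and have squared norm $2^9$. There are finitely many such matrices. Let $C$ be the largest optimal $T$-count among the exactly preparable states that they represent. Then $t\le\frac53k+C$. \qed

\end{document}
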